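\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\rBun}{\overline{\mathrm{Bun}}}
\newcommand{\Higgs}{\mathrm{Higgs}^s}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\QCoh}{\mathrm{QCoh}}
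\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Sheaves on $\mathrm{Bun}_G$ from microsheaves]{Sheaves on $\mathrm{Bun}_G$ from microsheaves on stable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $G = GL_n$ or $PGL_n$, and a degree coprime to $n$. We show that microsheaves on the stable part of the global nilpotent cone extend, fully faithfully, to sheaves with nilpotent microsupport on the stack of all bundles. In particular, the microsheaves which Shende attached to smooth Hitchin fibers come from sheaves with the same morphisms. Using also the Betti geometric Langlands theorem, we attach to every Hitchin fiber, singular or not, a microsheaf with complex coefficients which is the restriction of a Hecke eigensheaf. These are pairwise orthogonal, and their endomorphisms are the cohomology of a smooth fiber. We also obtain mirror symmetry for the Hitchin system away from the reducible local systems.
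\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus at least two, let $G$ be $GL_n$ or $PGL_n$, and let $\Bun$ be the stack of $G$-bundles on $C$ of a fixed degree $d$ coprime to $n$. Its cotangent stack parameterizes Higgs bundles. It carries the Hitchin map $h: T^*\Bun \to B$, and contains the global nilpotent cone $\cN = h^{-1}(0)$ and the open locus $\Higgs$ of stable Higgs bundles.

For $GL_n$, every bundle has scalar automorphisms. Removing these turns $\Bun$ into a stack $\rBun$, and $\Higgs$ into the usual smooth moduli space $W$. For $PGL_n$ there is nothing to remove, and $W = \Higgs$ is an orbifold. We write $L_b \subset W$ for the Hitchin fiber over $b$.

The Betti geometric Langlands correspondence \cite{BZN} concerns the category $sh_\cN$ of sheaves with microsupport in $\cN$. Symplectic geometry sees instead the category $\mu sh_\cN(W)$ of microsheaves. Here $\mu sh$ is the sheaf of categories on a cotangent bundle associated to the presheaf
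$$U \mapsto sh / \{F \,|\, ss(F) \cap U = \emptyset\},$$
and on stacks it is defined by descent from charts. When $W$ is a manifold, $\mu sh_\cN(W)$ is the ind-completed wrapped Fukaya category of $W$; see \cite{GPS3} and \cite[Sec. 4]{NS-Higgs}. The two categories are related by the restriction
$$\kappa^*: sh_\cN(\rBun) \to \mu sh_\cN(W).$$

Shende \cite{Shende} used Floer theory to attach an object of $\mu sh_\cN(W)$ to each smooth fiber $L_b$, assuming $W$ is a manifold. His objects have coefficients in the Novikov field, are pairwise orthogonal, and have endomorphisms $\mathrm{H}^*(L_b)$. For rational fibers, Kuwagaki, Petr and Shende \cite[Rem. 1.8]{KPS} later gave a version over the Novikov ring. Both constructions live only on the stable locus, which Hecke operators do not preserve. Nadler and Shende observed that $\kappa^*$ is nonzero and asked for its counterpart on the Galois side \cite[Question 1.3]{NS-Higgs}. That mirror symmetry should be a microlocalization of Betti geometric Langlands is recorded as an expectation in \cite{Hu-Shende}.

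\vspace{2mm}

Our main result removes the restriction to the stable locus.

\begin{theorem} \label{thm: extension}
Over any coefficient field, $\kappa^*$ has a fully faithful left adjoint
$$\kappa_!: \mu sh_\cN(W) \hookrightarrow sh_\cN(\rBun).$$
Consequently $\mu sh_\cN(W)$ is the quotient of $sh_\cN(\rBun)$ by the sheaves whose microsupport contains no stable Higgs bundle. The same holds with $\Bun$ and $\Higgs$ in place of $\rBun$ and $W$.
\end{theorem}

Applying $\kappa_!$ strengthens the main theorem of \cite{Shende} for Hitchin systems:

\begin{corollary} \label{cor: floer}
Let $G = GL_n$. The microsheaves attached in \cite{Shende} to distinct smooth fibers $L_{b_i}$ are the restrictions of canonical sheaves $\widetilde F_i \in sh_\cN(\rBun)$. These sheaves are pairwise orthogonal, and $\Ext^*(\widetilde F_i, \widetilde F_i) = \mathrm{H}^*(L_{b_i})$. $\square$
\end{corollary}

Theorem \ref{thm: extension} also lets us carry the geometric Langlands theorem \cite{GR1, GLC} over to microsheaves. This gives a version of Shende's theorem which has complex coefficients, allows orbifold points and singular fibers, and produces Hecke eigensheaves. Fix a square root of $\omega_C$.

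\begin{theorem} \label{thm: fibers}
To every $b \in B$ is attached a microsheaf $F_b \in \mu sh_\cN(W)$ with coefficients in $\C$. When the spectral curve of $b$ is smooth, there is more generally a microsheaf $F_{b, \ell}$ for each unitary rank one local system $\ell$ on $L_b$, with $F_{b, 1} = F_b$. These have the following properties.
\begin{enumerate}
\item Microsheaves with different labels are orthogonal.
\item For each of them, $\Ext^*(F, F)$ is an exterior algebra on $2 \dim_\C B$ classes of degree one. When the spectral curve is smooth, it is canonically $\mathrm{H}^*(L_b, \C)$.
\item The sheaf $\kappa_! F$ is perverse, with characteristic cycle $[\cN]$. Its pullback to $\Bun$ is the degree $d$ part of a Hecke eigensheaf with irreducible eigenvalue.
\end{enumerate}
\end{theorem}

Behind this is an equivalence of categories, which answers the question of Nadler and Shende over the irreducible local systems. Let $\Loc$ be the derived stack of Betti local systems on $C$ for the dual group $G^\vee$, and let $R = \mathrm{H}^0(\Loc, \cO)$ be the ring of functions on the character variety. For $r \in R$, let $\Loc_r$ be the locus where $r \neq 0$. The degree $d$ determines a character of the center $Z(G^\vee)$, and we write $\QCoh(\Loc_r)_d$ for the summand on which the center acts by this character.

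\begin{theorem} \label{thm: mirror}
With coefficients in $\C$, the ring $R$ acts on $\mu sh_\cN(\Higgs)$. If $r \in R$ vanishes at all reducible local systems, then the full subcategory on which $r$ is invertible is equivalent to $\QCoh(\Loc_r)_d$.
\end{theorem}

Two limitations should be stated at once. First, the theorem of \cite{Shende} applies to any conic hyperk\"ahler integrable system, whereas we need an ambient cotangent stack. Second, the objects of Theorem \ref{thm: fibers} are labelled through nonabelian Hodge theory, as proposed in \cite{Donagi-Pantev}, and we do not identify them with the Floer-theoretic ones. About the latter we prove only that each has a semisimple Langlands parameter, and comes from a Hecke eigensheaf if this parameter is irreducible (Corollary \ref{cor: schur}).

\vspace{2mm}

Here is the idea of the proof of Theorem \ref{thm: extension}, which uses neither Floer theory nor the Langlands correspondence. Level structures present a large open part of $\rBun$ as a quotient $Y/H$, such that $H$ acts properly on an open subset of $T^*Y$ containing the stable Higgs bundles. A microsheaf on $W$ pulls back to one whose support is a noncompact union of $H$-orbits. We cut out a compact piece of it, and turn this piece into a sheaf on $Y \times \R$ by the doubling trick of Guillermou \cite{Guillermou}, in the relative form of \cite{NS, Kuo-Li}. Cutting creates unwanted microsupport, but only where the moment map is nonzero. Averaging over $H/K$, for $K$ maximal compact, removes it. Properness ensures that the average agrees with the original microsheaf on the stable locus. Invariance of the Hitchin map ensures that any microsupport acquired on the unstable locus is nilpotent.

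\begin{remark}
Theorem \ref{thm: extension} is a form of Kirwan surjectivity. Analogous statements were proved for $D$-modules on quotient stacks by McGerty and Nevins \cite{McGerty-Nevins}, and for the Dolbeault limit categories by P\u{a}durariu and Toda \cite[Thm. 7.19]{PT}. Those works stratify the unstable locus, which we do not need to do. A microlocal description of certain Whittaker categories, in a ramified genus zero setting, is given in \cite{BBMY}. Averaging of microsheaves over a group appears, for another purpose, in \cite[Sec. 4]{NS-Higgs}.
\end{remark}

\section{Microsupport estimates}

Fix a coefficient field $k$. Sheaves are unbounded complexes, categories are stable $\infty$-categories, and $\Hom$ is the complex of morphisms. As usual, we apply the results of \cite{KS} without boundedness hypotheses; see \cite{RS, NS}. We write $ss^\infty(F)$ for the image of the nonzero part of $ss(F)$ in the cosphere bundle $S^*X$. For a compact set $Z$ we put $\mu sh(Z) = \varinjlim_{O \supset Z} \mu sh(O)$, and write $\Hom_Z$ for morphisms there. Thus $\Hom_Z(F, F') = \Gamma(Z, \mu hom(F, F'))$.

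We will use three standard facts.

\begin{enumerate}
\item[(A)] Suppose $\phi$ is a smooth function, $\supp F \cap \{\phi \le c\}$ is compact for all $c < b$, and $-d\phi \notin ss(F)$ wherever $a \le \phi < b$. Then $\Gamma_c(\{\phi < a\}, F) \xrightarrow{\sim} \Gamma_c(\{\phi < b\}, F)$ \cite[Prop. 5.4.17]{KS}.

\item[(B)] Let $\pi: Y' \to Y$ be a submersion and $N \subset T^*Y$ closed and conic. Then pullback identifies $\mu sh_{\pi^* N}$ with the inverse image of $\mu sh_N$ under $\pi^* N \to N$ \cite[Sec. 4.4, Prop. 6.6.2]{KS}. In particular, for a manifold $V$ and a conic open $\Omega \subset T^*Y$, the category $\mu sh_{0_V \times N}(T^*V \times \Omega)$ consists of local systems on $V$ valued in $\mu sh_N(\Omega)$.

\item[(C)] Let $(t, \tau)$ be coordinates on $T^*\R$, and identify the locus $\{\tau > 0\} \subset S^*(Y \times \R)$ with $T^*Y \times \R$ by setting $\tau = 1$. Then $F \mapsto F^+ := F \boxtimes k_{[0, \infty)}$ induces a fully faithful functor $\mu sh_{T^*Y} \to \mu sh_{S^*(Y \times \R)}|_{T^*Y \times 0}$. Indeed, where $\tau > 0$ it agrees with pushforward along $Y \times 0 \hookrightarrow Y \times \R$, which commutes with $\mu hom$ \cite[Sec. 4.4]{KS}.
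\end{enumerate}

For an open $O \subset S^*X$, an \emph{$O$-test sheaf} is a compactly supported sheaf $T$ with $-ss^\infty(T) \subset O$. These detect microsupport:
\begin{equation} \label{eq: test}
\Gamma_c(X, F \otimes T) = 0 \text{ for all $O$-test sheaves } T \implies ss^\infty(F) \cap O = \emptyset.
\end{equation}
To see this, work in a chart around a covector $(x_0, \xi_0)$. Take a proper closed convex cone $\gamma$ whose polar $\gamma^\circ$ is a narrow conic neighborhood of $-\xi_0$, take $\epsilon > 0$ small, and put
$$\Theta_x = \{ y \in x + \gamma \,|\, \langle y - x_0, \xi_0 \rangle > -\epsilon \}.$$
The constant sheaf on $\Theta_x$ has all its covectors in $\gamma^\circ$, so is a test sheaf. By \cite[Prop. 5.1.1(3)]{KS}, if $\Gamma_c(\Theta_x, F) = 0$ for all $x$ near $x_0$, then $(x_0, \xi_0) \notin ss(F)$.

Below we write covectors on a product $E \times X$ as $(\theta, p)$, with $\theta \in T^*E$ and $p \in T^*X$.

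\begin{lemma} \label{lem: family}
Let $\cF$ be a sheaf on $E \times X$ whose microsupport contains no $(\theta, 0)$ with $\theta \ne 0$. For an $O$-test sheaf $T$, put $\cF_T = \pr_{E!}(\cF \otimes \pr_X^* T)$. Then every nonzero $\theta \in ss(\cF_T)$ is a limit of covectors $\theta_i$ such that $(\theta_i, p_i) \in ss(\cF)$ for some $p_i$ lying over $O$.
\end{lemma}
\begin{proof}
The projection is proper on the support. By \cite[Prop. 5.4.4, Cor. 6.4.5]{KS}, there are $(\theta_i, p_i) \in ss(\cF)$ and $p_i' \in ss(T)$, whose base points in $X$ have a common limit, such that $\theta_i \to \theta$ and $p_i + p_i' \to 0$ in local coordinates. By hypothesis $|p_i|$ is bounded away from zero. So the directions of $p_i$ and $-p_i'$ approach each other, and the latter stay in a compact subset of $O$.
\end{proof}

The next estimate is due to Tamarkin when $E$ is a vector space \cite{Tamarkin, GS}. We need it for a different metric.

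\begin{lemma} \label{lem: nonproper}
Let $E$ be a complete Riemannian manifold and $\cF$ a sheaf on $E \times X$. For each nonzero $p \in ss(\pr_{X!} \cF)$ there are $(\theta_i, p_i) \in ss(\cF)$ with $p_i \to p$ and $|\theta_i| \to 0$.
\end{lemma}
\begin{proof}
Write $p = (x_0, \xi_0)$ and suppose there is no such sequence. Then there are $\delta > 0$ and a conic neighborhood $V$ of $p$ such that $ss(\cF)$ contains no $(\theta, p')$ with $p' \in V$ and $|\theta| \le \delta |p'|$. Choose $\gamma$ and $\epsilon$ so that, for $x$ near $x_0$, the nonzero covectors of $-\gamma^\circ$ over $\overline{\Theta}_x$ lie in $V$. We may also assume that all elements of $\xi_0 - \gamma^\circ$ have length at least $|\xi_0|$. Put $\cF' = \cF \otimes k_{E \times (x + \gamma)}$. By \cite[Prop. 5.4.14]{KS}, $ss(\cF') \subset ss(\cF) + \gamma^\circ$ over $E \times \Theta_x$.

By completeness, there is a decreasing sequence of smooth proper functions $\psi_j: E \to [0, \infty)$, with $|d\psi_j| \le \delta |\xi_0|$, which is eventually zero on each compact set. Put
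$$\phi_j(e, y) = \psi_j(e) - \langle y - x_0, \xi_0 \rangle.$$
On $\{\phi_j < \epsilon\}$, the sheaf $\cF'$ is supported in $E \times \Theta_x$, and our choices give $-d\phi_j = (-d\psi_j, \xi_0) \notin ss(\cF')$. The sets $\supp \cF' \cap \{\phi_j \le c\}$ are compact for $c < \epsilon$ and empty for $c \ll 0$. So (A) gives $\Gamma_c(\{\phi_j < \epsilon\}, \cF') = 0$. The colimit over $j$ is $\Gamma_c(\Theta_x, \pr_{X!} \cF)$. Hence $p \notin ss(\pr_{X!} \cF)$.
\end{proof}

Now let $f \ge 0$ be a compactly supported contact Hamiltonian on $S^*X$, viewed as a function of degree one on $T^*X \setminus 0$, and let $\varphi^s$ be its flow. By \cite{GKS}, each sheaf $F$ on $X$ extends uniquely to a sheaf $\cF$ on $\R \times X$ whose nonzero microsupport is
$$\{ (-f(p)\, ds, \, \varphi^s(p)) \,|\, s \in \R, \ 0 \neq p \in ss(F) \}.$$
Its slices $F^s$ satisfy $ss^\infty(F^s) = \varphi^s(ss^\infty F)$. As $f \ge 0$, there are continuation maps $F \to F^s$ for $s \ge 0$, natural in $F$ \cite{GKS, Kuo}. Our signs are such that the Hamiltonian $\tau$ gives $k_{[0, \infty)} \to k_{[s, \infty)}$.

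\begin{lemma} \label{lem: continuation}
The sheaf $\fib(F \to F^s)$ has compact support, and its microsupport at infinity lies in $\supp f \cap (ss^\infty F \cup \varphi^s(ss^\infty F))$. It vanishes if $ss^\infty F$ misses $\supp f$.
\end{lemma}
\begin{proof}
The sheaf $\cF$ is constant in $s$ away from the projection of $\supp f$ to $X$. It is constant in $s$ everywhere if $ss^\infty F$ misses $\supp f$. If $T$ is a test sheaf for the complement of $\supp f$, then $\cF_T$ is constant by Lemma \ref{lem: family}, so the continuation map is an isomorphism on $\Gamma_c(X, - \otimes T)$. Now apply \eqref{eq: test}.
\end{proof}

\section{Representing microsheaves by sheaves}

A microsheaf is given by a sheaf only locally. Here we show that one sheaf suffices along a compact Legendrian set. This is a variant of the doubling theorems of \cite{Guillermou, NS} and \cite[Thm. 4.47]{Kuo-Li}. We give a direct proof of the form we need, by a Mayer--Vietoris argument for Verdier quotients in the style of \cite{Rouquier}.

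Call a subset of $S^*X$ \emph{thin} if it lies in a countable union of smooth Legendrian submanifolds. Subanalytic isotropic sets are thin. Call a sheaf $F$ thin if $ss^\infty F$ is.

\begin{lemma} \label{lem: displace}
Let $Z$ and $ss^\infty F \cap \supp f$ be thin, and suppose $f > 0$ on $ss^\infty F \cap Z$. Then $ss^\infty(F^s)$ misses $Z$ for almost every $s$.
\end{lemma}
\begin{proof}
As $f \ge 0$, the zeros of $f$ are fixed by the flow, and none of them lies in $ss^\infty F \cap Z$. On $\{f > 0\}$, the flow is a Reeb flow. So it is enough to see that the lengths of Reeb chords from one smooth Legendrian $\Lambda_1$ to another $\Lambda_2$ form a set of measure zero. Near the endpoint of a chord of length $s_0$, choose Darboux coordinates for the contact form in which $\varphi^{s_0} \Lambda_1$ and $\Lambda_2$ are the $1$-jets of functions $u_1$ and $u_2$. Nearby chords have length $s_0$ plus a critical value of $u_2 - u_1$. Countably many such charts suffice, so we conclude by Sard's theorem.
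\end{proof}

Let $\cS$ be the category of thin sheaves. For $Z$ compact and thin, let $\cS_Z \subset \cS$ consist of the sheaves whose microsupport misses $Z$, and put $\cQ(Z) = \cS / \cS_Z$. As for any Verdier quotient,
\begin{equation} \label{eq: verdier}
\fib \big( \Hom(F, F') \to \Hom_{\cQ(Z)}(F, F') \big) = \varinjlim_{F \to I} \Hom(I, F'),
\end{equation}
a filtered colimit over the maps from $F$ to objects $I \in \cS_Z$.

\begin{proposition} \label{prop: represent}
For $Z \subset S^*X$ compact and thin, the functor $\cQ(Z) \to \mu sh(Z)$ is fully faithful. Its image contains every microsheaf with thin support.
\end{proposition}
\begin{proof}
We start with a factorization property. Let $Z_2 \subset Z'$ be compact and thin, let $F$ be thin with $ss^\infty F \cap Z' \subset Z_2$, and let $I$ be any sheaf whose microsupport misses $Z_2$. Then
\begin{equation} \label{eq: factor}
\text{every map $F \to I$ factors through an object of $\cS_{Z'}$.}
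\end{equation}
Indeed, choose $f$ positive on $Z_2$, with support missing $ss^\infty I$. The map factors as $F \to F^s \to I^s \cong I$, and $F^s \in \cS_{Z'}$ for generic $s > 0$ by Lemma \ref{lem: displace}.

Next let $Z' = Z_1 \cup Z_2$ be a union of compact subsets of $Z$. We claim that
\begin{equation} \label{eq: mv}
\cQ(Z') \xrightarrow{\sim} \cQ(Z_1) \times_{\cQ(Z_1 \cap Z_2)} \cQ(Z_2).
\end{equation}
Let $\cT_i \subset \cQ(Z')$ be the image of $\cS_{Z_i}$, so that $\cQ(Z_i) = \cQ(Z') / \cT_i$. By \eqref{eq: factor}, there are no nonzero maps between $\cT_1$ and $\cT_2$ in either direction. So the functor $\cQ(Z') \to \cQ(Z_2)$ preserves all morphisms to and from objects of $\cT_1$.

Given $I \in \cS_{Z_1 \cap Z_2}$, choose $f$ positive on $ss^\infty I \cap Z_1$, with support missing $Z_2$. Then $I \to I^s$ is invertible in $\cQ(Z_2)$, and $I^s \in \cS_{Z_1}$ for generic $s$. Thus the quotient functors $\cQ(Z') \to \cQ(Z_1)$ and $\cQ(Z_2) \to \cQ(Z_1 \cap Z_2)$ have the same kernel $\cT_1$, with the same morphisms to and from it. The formula \eqref{eq: verdier} for these two quotients shows that \eqref{eq: mv} is fully faithful.

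For essential surjectivity, write an isomorphism $F_1 \cong F_2$ in $\cQ(Z_1 \cap Z_2)$ as a roof $F_1 \leftarrow F' \to F_2$ in $\cQ(Z_2)$. Here $F'$ is the fiber of a map $F_1 \to I$, and $F_2$ is the cone of a map $I' \to F'$, with $I, I' \in \cT_1$. Lift these two maps in turn to $\cQ(Z')$, and form the fiber and the cone there. The result restricts to $F_1$ and $F_2$, compatibly with the given isomorphism. This proves \eqref{eq: mv}.

Microsupports are closed, so $\cQ(Z')$ is the colimit of the $\cQ(Z'')$ over compact neighborhoods $Z''$ of $Z'$ in $Z$. Together with \eqref{eq: mv}, this says that $Z' \mapsto \Hom_{\cQ(Z')}(F, F')$ gives the sections over compact sets of a sheaf on $Z$ \cite[Thm. 7.3.4.9]{HTT}. This sheaf maps to $\mu hom(F, F')|_Z$. The map is an isomorphism on stalks: by \eqref{eq: factor} with $Z' = Z_2$ a point, the colimit \eqref{eq: verdier} is unchanged if we allow $I$ which are not thin. As $Z$ has finite dimension, the map is an isomorphism. This proves full faithfulness.

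Finally, let $M$ be a microsheaf with thin support, represented near $z \in Z$ by a sheaf $F$. Take $f$ supported near $z$ with $f(z) > 0$. By Lemmas \ref{lem: continuation} and \ref{lem: displace}, for generic $s$ the sheaf $\fib(F \to F^s)$ is thin and still represents $M$ near $z$. So $Z$ is covered by finitely many compact sets over which $M$ is in the image. Glue them one at a time, using \eqref{eq: mv} and full faithfulness.
\end{proof}

\section{Averaging}

We isolate the features of the Hitchin system which the argument uses.

\begin{definition} \label{def: datum}
A \emph{proper reduction datum} consists of:
\begin{enumerate}
\item a connected complex linear algebraic group $H$ acting on a complex manifold $Y$, with moment map $\mu: T^*Y \to \mathfrak{h}^*$;
\item a continuous $H$-invariant map $h$ from $T^*Y$ to a vector space, such that $N := \mu^{-1}(0) \cap h^{-1}(0)$ is a conic subanalytic Lagrangian containing the zero section;
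\item a conic invariant open set $\Omega \subset T^*Y$ on which $H$ acts properly, such that $(N \cap \Omega)/H$ is compact.
\end{enumerate}
\end{definition}

We regard all of these as real objects, so $\mu(y, \eta)(v) = \langle \eta, v \cdot y \rangle$.

\begin{theorem} \label{thm: chart}
For a proper reduction datum, the restriction $\kappa^*: sh_N(Y) \to \mu sh_N(\Omega)$ has a fully faithful left adjoint $\kappa_!$. It commutes with restriction to any invariant open subset of $Y$ which contains the projection of $N \cap \Omega$.
\end{theorem}

Let $K \subset H$ be a maximal compact subgroup, and let $E = H/K$, with base point $o$. The Levi and Cartan decompositions identify $E$, equivariantly for $K$, with a real representation of $K$. Let $\rho_0: E \to \R$ be the square of an invariant Euclidean norm. Fix also an $H$-invariant Riemannian metric on $E$, which is complete, and a smooth section $e \mapsto \hat e$ of $H \to E$ with $\hat o = 1$. We identify $T_o^* E$ with $\mathfrak{k}^\perp \subset \mathfrak{h}^*$.

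Since the action on $\Omega$ is proper, there is a smooth $H$-equivariant map $\beta: \Omega \to E$, by Abels' slice theorem \cite{Abels}. Put
$$\rho = \rho_0 \circ \beta, \qquad Z_c = N \cap \Omega \cap \{\rho \le c\}.$$
The map $(e, p) \mapsto \hat e p$ identifies $E \times Z_0$ with $N \cap \Omega$, and $\rho_0$ with $\rho$. As $Z_0 / K = (N \cap \Omega)/H$, each $Z_c$ is compact. Define $\nu: \Omega \to \mathfrak{k}^\perp$ by letting $\nu(q)(v)$ be the derivative of $\rho$ at $q$ along $v \in \mathfrak{h}$. It is nonzero wherever $\rho > 0$.

\begin{lemma} \label{lem: slice}
For every $c \ge 0$, the restriction $\mu sh_N(\Omega) \to \mu sh_N(Z_c)$ is an equivalence.
\end{lemma}
\begin{proof}
The projection $E \times Y \to Y$ and the map $(e, y) \mapsto \hat e y$ both pull $N$ back to $0_E \times N$. By (B), the sheaf $\mu sh_N$ on $N \cap \Omega = E \times Z_0$ is therefore pulled back from $Z_0$. Finally, $E$ and its subsets $\{\rho_0 < c'\}$ are open balls.
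\end{proof}

Fix $M \in \mu sh_N(\Omega)$. We put $X = Y \times \R$, and regard $Z_c$ as a subset of $T^*Y \times 0 \subset S^*X$, as in (C). By Proposition \ref{prop: represent}, there is a thin sheaf $P$ on $X$ which is isomorphic to $M^+$ on a neighborhood $O_P \subset \Omega \times \R$ of $Z_2$.

Choose a smooth function $\lambda$ which is $1$ on $[0, 1]$, has $\lambda' < 0$ on $(1, 2)$, and vanishes on $[2, \infty)$. Choose $\chi \ge 0$ compactly supported in $O_P$ and equal to $1$ near $Z_2$. We use the contact Hamiltonian which is given on $\{\tau = 1\}$ by $f = \chi \cdot \lambda(\rho)$. For small $\epsilon > 0$, put
$$D = \fib(P \to P^\epsilon), \qquad Z' = Z_2 \cup \varphi^\epsilon(Z_2).$$
By Lemma \ref{lem: continuation}, $D$ has compact support and $ss^\infty D \subset Z'$.

\begin{lemma} \label{lem: double}
For $\epsilon$ small enough, each $(q, t) \in Z'$ satisfies one of the following:
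\begin{enumerate}
\item $q \in N$ and $t \in \{0, \epsilon\}$;
\item $1 < \rho(q) < 2$, and $\mu(q)$ is a nonzero element of $\mathfrak{k}^\perp$ making an angle less than $\pi/4$ with $\nu(q)$.
\end{enumerate}
Moreover $D \cong M^+$ in $\mu sh(Z_0)$.
\end{lemma}
\begin{proof}
For small time, trajectories from $Z_2$ stay in the interior of $\{\chi = 1\}$. There the flow is
$$\dot y = \partial_\eta f, \qquad \dot \eta = -\partial_y f, \qquad \dot t = f - \eta\, \partial_\eta f.$$
It preserves $\rho$, and $\dot \mu = -\lambda'(\rho)\, \nu$. So points with $\rho \le 1$ are translated to $t = \epsilon$, and points with $\rho = 2$ are fixed. For the remaining points, $\mu$ starts at zero, so its final value is a positive multiple of the average of $\nu$ along the trajectory. Since $\nu$ is continuous and nonzero on the compact set $Z_2 \cap \{\rho \ge 1\}$, we get (2) for all small $\epsilon$. The same description shows that $ss^\infty(P^\epsilon)$ misses $Z_0$, so $D \to P$ is invertible there.
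\end{proof}

Fix such an $\epsilon$. Let $\cF$ be the pullback of $D$ under the submersion $E \times X \to X$ given by $(e, x) \mapsto \hat e^{-1} x$. Since $\mu$ takes $ss(D)$ into $\mathfrak{k}^\perp$, we have
\begin{equation} \label{eq: ssF}
ss(\cF) = \{ (-\hat e \cdot \mu(q), \ \hat e \cdot q) \,|\, e \in E, \ q \in ss(D) \},
\end{equation}
where $\hat e: T_o^* E \to T_e^* E$ is an isometry. Writing $\omega_E$ for the dualizing complex, define the average
$$A = \pr_{X!}(\cF \otimes \omega_E).$$
The natural map $k_o \to \omega_E$ induces a map $D \to A$.

\begin{lemma} \label{lem: adjunction}
If $F'$ is a sheaf on $X$ with $ss(F') \subset \mu^{-1}(0)$, then $\Hom(A, F') \xrightarrow{\sim} \Hom(D, F')$.
\end{lemma}
\begin{proof}
Let $a(e, x) = \hat e x$. After a change of variables, our map is $a_!(k_o \boxtimes D) \to a_!(\omega_E \boxtimes D)$. The sheaf $a^! F'$ is locally constant along the contractible manifold $E$, so is isomorphic to $\pr_X^! F'$. The claim follows, because $k_o \to \omega_E$ is an isomorphism on $\Gamma_c(E, -)$.
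\end{proof}

\begin{lemma} \label{lem: average}
There is a sheaf $\widetilde M \in sh_N(Y)$ such that $A \cong \widetilde M \boxtimes k_{[0, \epsilon)}$.
\end{lemma}
\begin{proof}
We first show that $\mu$ vanishes on $ss(A)$. Let $V \subset H$ be an open ball around $1$. The pullback of $A$ under the action map $V \times X \to X$ is obtained by pulling back $D$ under $(g, e, x) \mapsto \hat e^{-1} g x$ and integrating over $e$. Substituting $e = g e_1$, we have $\hat e^{-1} g = u(g, e_1)\, \hat e_1^{-1}$ for a smooth map $u: V \times E \to K$ with $u(1, \cdot) = 1$. Since $\mu(ss(D)) \subset \mathfrak{k}^\perp$, the pullback of $D$ under $(g, e_1, x_1) \mapsto u(g, e_1) x_1$ is constant along the contractible manifold $V \times E$. So we may drop the factor $u$. The pullback of $A$ is thus constant along $V$, which means that $\mu = 0$ on $ss(A)$.

Now take a nonzero covector $(p; t, \tau) \in ss(A)$, where $p \in T^*Y$. By Lemma \ref{lem: nonproper} and \eqref{eq: ssF}, there are $e_i \in E$, $\tau_i > 0$ and $(q_i, t_i) \in Z'$ with
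$$\hat e_i \cdot \tau_i q_i \to p, \qquad t_i \to t, \qquad \tau_i \to \tau, \qquad \tau_i |\mu(q_i)| \to 0.$$
In particular $\tau \ge 0$. By compactness of $Z'$, we may assume $q_i \to q$. As $h$ is invariant,
$$h(p) = \lim h(\tau_i q_i) = h(\tau q).$$
If $\tau = 0$, then $\tau q$ lies in the zero section. If $\tau > 0$, then $\mu(q) = 0$, so $q \in N$ and $t \in \{0, \epsilon\}$ by Lemma \ref{lem: double}. In both cases $h(p) = 0$, and so $p \in N$.

It follows that over each of the three intervals of $\R \setminus \{0, \epsilon\}$, the sheaf $A$ is pulled back from an object of $sh_N(Y)$. The two outer objects vanish, since $t$ is bounded on the support of $A$. Call the middle one $\widetilde M$. As $\tau \ge 0$ on $ss(A)$, the restrictions $\Gamma(U \times (a, b), A) \to \Gamma(U \times (a', b), A)$ are isomorphisms for all open $U \subset Y$ and all $a < a' < b$ \cite[Prop. 5.2.3]{KS}. So $A$ is the $*$-extension across $t = 0$, and vanishes along $t = \epsilon$.
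\end{proof}

\begin{lemma} \label{lem: unchanged}
The map $D \to A$ is an isomorphism in $\mu sh(Z_0)$.
\end{lemma}
\begin{proof}
For $p \in \Omega$, define a function on $E$ by
$$\rho_p(e) = \rho(\hat e^{-1} p) = \rho_0(\hat e^{-1} \beta(p)).$$
Its differential at $e$ is $-\hat e \cdot \nu(\hat e^{-1} p)$. Fix $z \in Z_0$. The function $\rho_z$ is proper, and its only critical point is a nondegenerate minimum at $o$.

Since $H$ acts properly on $E$, the sets $\{\rho_p \le 2\}$ lie in a fixed compact set for $p$ near $z$. On this set, $\rho_p \to \rho_z$ in $C^1$ as $p \to z$. So $z$ has a neighborhood $O \subset \Omega$ with the following property. Whenever $p \in O$ and $1 < \rho_p(e) < 2$, we have $\rho_z(e) \ge 1/2$, and $d\rho_p$ makes an angle less than $\pi/4$ with $d\rho_z$ at $e$.

Consider a covector of $ss(\cF)$ whose $X$-component lies over $O \times \R$ and whose $E$-component $\theta$ is nonzero. By \eqref{eq: ssF} and Lemma \ref{lem: double}, $\theta$ is based in $\{\rho_z \ge 1/2\}$ and has positive inner product with $d\rho_z$. Now let $T$ be an $(O \times \R)$-test sheaf. By Lemma \ref{lem: family}, $\cF_T$ is locally constant near $o$, and $-d\rho_z \notin ss(\cF_T)$ away from $o$. For small $a > 0$, the set $\{\rho_z < a\}$ is a ball, so (A) gives
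$$(\cF_T)_o \xrightarrow{\sim} \Gamma_c(\{\rho_z < a\}, \cF_T \otimes \omega_E) \xrightarrow{\sim} \Gamma_c(E, \cF_T \otimes \omega_E).$$
The composite is the map $\Gamma_c(X, D \otimes T) \to \Gamma_c(X, A \otimes T)$. By \eqref{eq: test}, the cone of $D \to A$ has no microsupport in $O \times \R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: chart}]
By the preceding lemmas, $M^+ \cong D \cong A \cong \widetilde M^+$ in $\mu sh(Z_0)$. Hence $M \cong \kappa^* \widetilde M$, by (C) and Lemma \ref{lem: slice}. It remains to show that
\begin{equation} \label{eq: goal}
\Hom(\widetilde M, F) \to \Hom(\kappa^* \widetilde M, \kappa^* F)
\end{equation}
is an isomorphism for every $F \in sh_N(Y)$. For then $M \mapsto \widetilde M$ defines a left adjoint whose unit is invertible.

For $c > 0$ we have $\Hom(\widetilde M \boxtimes k_{[c, \infty)}, F^+) = 0$, since $F^+$ is constant in $t$ for $t > 0$ and $\Gamma_c([c, \infty), k) = 0$. This has two consequences. First, $\Hom(A, F^+) = \Hom(\widetilde M^+, F^+) = \Hom(\widetilde M, F)$. So by (C) and Lemma \ref{lem: slice}, the map \eqref{eq: goal} is identified with the first arrow in
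$$\Hom(A, F^+) \xrightarrow{\alpha_1} \Hom_{Z_2}(A, F^+) \xrightarrow{\alpha_2} \Hom_{Z_2}(D, F^+) \xrightarrow{\alpha_3} \Hom_{Z_0}(D, F^+).$$
Second, writing $(c)$ for translation by $c$ in the $t$ direction, and using Lemma \ref{lem: adjunction},
\begin{equation} \label{eq: translate}
\Hom(D(c), F^+) = \Hom(A(c), F^+) = 0 \qquad \text{for all } c > 0.
\end{equation}

The composite $\alpha_3 \alpha_2$ is restriction to $Z_0$ followed by precomposition with $D \to A$. It is invertible by (C) and Lemmas \ref{lem: slice} and \ref{lem: unchanged}.

By Lemma \ref{lem: adjunction}, the composite $\alpha_2 \alpha_1$ is identified with $\Hom(D, F^+) \to \Hom_{Z_2}(D, F^+)$. We may replace $Z_2$ by $Z'$ here, because $ss^\infty D \cap ss^\infty F^+ \subset Z_2$. The sheaves $D$ and $F^+$ and the set $Z'$ are thin. So by Proposition \ref{prop: represent} and \eqref{eq: verdier}, the fiber of this map is the filtered colimit of $\Hom(I, F^+)$ over maps $D \to I$ with $I \in \cS_{Z'}$. Given such a map, choose a new Hamiltonian which equals $\tau$ near $Z'$ and whose support misses $ss^\infty I$. For small $c > 0$, its flow carries $D$ to $D(c)$ and fixes $I$. Thus $D \to I$ factors through $D(c)$, which lies in $\cS_{Z'}$ for generic $c$. By \eqref{eq: translate}, the colimit vanishes.

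As $\alpha_2 \alpha_1$ and $\alpha_3 \alpha_2$ are invertible, so is $\alpha_2$, and hence so is $\alpha_1$.

For the last assertion of the theorem, choose $O_P$ to lie over the given open subset of $Y$. Then the whole construction restricts to this subset.
\end{proof}

\begin{corollary} \label{cor: stack}
Let a Lie group $H'$ act on $Y$ through a homomorphism to $H$. Then Theorem \ref{thm: chart} holds for sheaves and microsheaves on the stack $Y/H'$.
\end{corollary}
\begin{proof}
The two categories are the limits, over the \v{C}ech nerve, of the corresponding categories on the manifolds $(H')^j \times Y$. By (B), these are the local systems on $(H')^j$ valued in $sh_N(Y)$ and in $\mu sh_N(\Omega)$, respectively. So for each $j$ there is a fully faithful left adjoint, computed pointwise. Its image consists of the sheaves whose restriction to each slice $\{g\} \times Y$ lies in the image of $\kappa_!$. The simplicial maps carry slices to slices by elements of $H$, which preserve $N$ and $\Omega$, and hence the image of $\kappa_!$. So the left adjoints commute with the simplicial pullbacks, and pass to the limit.
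\end{proof}

\section{Level structures}

Definition \ref{def: datum} requires properness on an open subset of $T^*Y$, and not only on the zero level of the moment map. For this reason we use a chart whose whole cotangent bundle has a modular meaning.

\begin{proposition} \label{prop: level}
Let $\cU \subset \Bun$ be a quasi-compact open substack containing every bundle which underlies a stable Higgs bundle. Then there are a proper reduction datum and a group $H'$ with $H = H'/Z(G)$, such that $\cU = Y/H'$, and such that $N$ and $\Omega \cap \mu^{-1}(0)$ are the preimages of $\cN$ and $\Higgs$.
\end{proposition}
\begin{proof}
Fix a faithful representation of $G$, and write $V_\mathcal{E}$ for the vector bundle associated to a $G$-bundle $\mathcal{E}$. By boundedness, there is an effective divisor $\Delta$ such that there are no nonzero maps $V_\mathcal{E} \to V_{\mathcal{E}'}(-\Delta)$ for any $\mathcal{E}, \mathcal{E}' \in \cU$. Let $Y$ parameterize bundles in $\cU$ together with a trivialization over $\Delta$. Then $Y$ is smooth, and $\cU = Y/H'$ for $H' = G(\cO_\Delta)$. The constant central elements act trivially on $Y$.

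For two families of bundles in $\cU$, restriction to $\Delta$ is injective on the fibers of the linear scheme of maps $V_\mathcal{E} \to V_{\mathcal{E}'}$, so it is a closed immersion. Applying this to an isomorphism and its inverse, we see that the diagonal of $Y$ is a closed immersion. So $Y$ is a smooth separated algebraic space, and its complex points form a manifold.

The fiber of $T^*Y$ is $\mathrm{H}^0(C, \mathrm{ad}\, \mathcal{E} \otimes \omega_C(\Delta))$, and the moment map takes the polar part \cite{Bottacin, Markman}. Thus $T^*Y/H'$ is open in the stack of Higgs bundles with values in $\omega_C(\Delta)$. Let $h$ be the characteristic polynomial, and let $\Omega$ be the locus where this twisted Higgs bundle is stable. Then $N$ is the preimage of $\cN$, which is Lagrangian \cite{Laumon, Ginzburg}.

For $GL_n$, the stack $\Omega/H$ is open in the quasi-projective moduli space of stable twisted Higgs bundles \cite{Nitsure}. For $PGL_n$, take the closed subspace of this moduli space where the determinant is fixed and the trace is zero; then $\Omega/H$ is open in its quotient by the finite group $\mathrm{Jac}(C)[n]$. In both cases $\Omega/H$ is separated, which means that the action is proper.

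Finally, $(N \cap \Omega)/H$ is the zero fiber of the Hitchin map on $W$. It is compact, because semistable Higgs bundles of degree $d$ are stable and the Hitchin map is proper \cite{Hitchin, Nitsure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: extension}]
Stable Higgs bundles form a bounded family, so $\Bun$ is an increasing union of substacks $\cU_i$ as in Proposition \ref{prop: level}. By Corollary \ref{cor: stack}, each restriction $sh_\cN(\cU_i) \to \mu sh_\cN(\Higgs)$ has a fully faithful left adjoint. These commute with restriction from $\cU_{i+1}$ to $\cU_i$, as we see by using a chart for $\cU_{i+1}$ and the last assertion of Theorem \ref{thm: chart}. So they define a fully faithful left adjoint with values in $sh_\cN(\Bun) = \varprojlim sh_\cN(\cU_i)$. For $\rBun$, use $H$ in place of $H'$. An exact functor with a fully faithful adjoint is the quotient by its kernel.
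\end{proof}

\section{Eigensheaves}

From now on $k = \C$. Put $\cC = sh_\cN(\Bun)$, and let $\cK \subset \cC$ be the kernel of $\kappa^*$. Both are closed under limits and colimits of sheaves. We use the following two results. (Our square root of $\omega_C$ trivializes the half-twist which appears in the references.)

\begin{enumerate}
\item[(L1)] The category of sheaves with nilpotent microsupport on the stack of $G$-bundles of all degrees is equivalent to $\mathrm{IndCoh}_{\mathrm{Nilp}}(\Loc)$ \cite{GR1, GLC}. The equivalence respects the action of $\QCoh(\Loc)$ by Hecke operators \cite{Nadler-Yun}, and matches degrees with characters of $Z(G^\vee)$.

\item[(L2)] Let $\sigma$ be an irreducible local system. The Hecke eigensheaf corresponding to the skyscraper at $\sigma$ is perverse up to shift. Since the genus is at least two and $G$ has connected center, its characteristic cycle is $[\cN]$. This is \cite[Thm. 6.1.3]{GR1}, transported by the Riemann--Hilbert comparison of the same paper.
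\end{enumerate}

We write $\Aut_\sigma \in \cC$ for the degree $d$ part of this eigensheaf.

Suppose $r \in R$ vanishes at all reducible local systems. Then $\Loc_r$ is a $Z(G^\vee)$-gerbe over an affine derived scheme $U_r$. For $G^\vee = SL_n$, this is a smooth variety, with tangent spaces $\mathrm{H}^1(C, \mathrm{ad}\, \sigma)$. For $G^\vee = GL_n$, it is the product of such a variety with $\Spec \C[\varepsilon]$, where $\varepsilon$ has degree $-1$; the extra factor appears because commutators have determinant one.

An irreducible local system has no nonzero nilpotent endomorphisms, so $\mathrm{IndCoh}_{\mathrm{Nilp}} = \QCoh$ on $\Loc_r$. Thus (L1) identifies $\QCoh(\Loc_r)_d$ with the full subcategory $\cC_r \subset \cC$ on which $r$ is invertible. The object $\Aut_\sigma$ corresponds, up to shift, to the pushforward of a character from the fiber $BZ(G^\vee)$ over $\sigma$.

\begin{lemma} \label{lem: kernel}
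We have $\cK \cap \cC_r = 0$.
\end{lemma}
\begin{proof}
Let $x$ be a general bundle. It is stable, and near $x$ the nilpotent cone is the zero section \cite{Laumon}. So objects of $\cC$ are locally constant near $x$, and objects of $\cK$ vanish there. On $\cC$, the stalk at $x$ agrees with sections over a small ball in a chart, so it preserves limits and colimits. It is therefore corepresented by a compact object. The localization of this object to $\cC_r$ is a perfect complex $\mathcal{P} \in \QCoh(\Loc_r)_d$.

The zero section occurs in $[\cN]$, so by (L2) each $\Aut_\sigma$ has nonzero stalk at $x$. Hence $\mathcal{P}$ has nonzero fiber at every closed point, and thus at every point.

Let $Q \in \cK \cap \cC_r$. Then $\mathcal{P}^\vee \otimes Q$ has vanishing global sections. The center acts trivially on it, so it descends to the affine $U_r$, and must be zero. It follows that the fibers of $Q$ at all field-valued points vanish. As $U_r$ is Noetherian with bounded structure sheaf, $Q = 0$.
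\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: mirror}]
By Theorem \ref{thm: extension}, $\mu sh_\cN(\Higgs) = \cC / \cK$. So it inherits the action of $R$, and both $\kappa^*$ and $\kappa_!$ are $R$-linear. For $I \in \cK$, the colimit $I[r^{-1}]$ lies in $\cK \cap \cC_r$, so it vanishes. Hence $\Hom(I, Q) = \Hom(I[r^{-1}], Q) = 0$ for all $Q \in \cC_r$. Thus $\cC_r$ is right orthogonal to $\cK$, and $\kappa^*$ is fully faithful on $\cC_r$. If $r$ is invertible on a microsheaf $M$, then $\kappa_! M \in \cC_r$ and $M = \kappa^* \kappa_! M$. So $\kappa^*$ is the desired equivalence, with inverse $\kappa_!$.
\end{proof}

We now pass from $\Bun$ to $\rBun$, which matters only for $GL_n$. Scalars act with coprime weights on the line bundles $\det R\Gamma(C, \mathcal{E})$ and $\det \mathcal{E}_c$, for $c \in C$. So there is a line bundle of weight one, and $\Bun \cong \rBun \times B\mathbb{G}_m$. Write $\pi$ for the projection to $\rBun$; it has a smooth section. Since $\mathbb{G}_m$ is connected, $\Aut_\sigma$ is, up to shift, the pullback of a perverse sheaf $A_\sigma$ on $\rBun$. For $PGL_n$, let $\pi$ be the identity.

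\begin{proposition} \label{prop: points}
For irreducible $\sigma$, put $M_\sigma = \kappa^* A_\sigma \in \mu sh_\cN(W)$. Then $\kappa_! M_\sigma = A_\sigma$, the $M_\sigma$ are pairwise orthogonal, and $\Ext^*(M_\sigma, M_\sigma) = \bigwedge^* \mathrm{H}^1(C, \mathrm{ad}\, \sigma)$.
\end{proposition}
\begin{proof}
Choose $r$ as above with $r(\sigma) \ne 0$. By the proof of Theorem \ref{thm: mirror}, $\pi^* A_\sigma$ lies in the image of $\kappa_!$. For $F \in sh_\cN(\rBun)$, the map $\Hom(A_\sigma, F) \to \Hom(\kappa^* A_\sigma, \kappa^* F)$ is a retract of the corresponding map for $\pi^* A_\sigma$ and $\pi^* F$, so it is invertible. Hence $\kappa_! M_\sigma = A_\sigma$, and we may compute morphisms between the $A_\sigma$.

Skyscrapers at different points are orthogonal. For $PGL_n$, the last assertion is the Koszul computation at a smooth point. For $GL_n$, that computation gives
$$\Ext^*(A_\sigma, A_\sigma) \otimes \mathrm{H}^*(B\mathbb{G}_m) = \Ext^*(\Aut_\sigma, \Aut_\sigma) = \textstyle\bigwedge^* \mathrm{H}^1(C, \mathrm{ad}\, \sigma) \otimes \C[u],$$
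with $u$ of degree two. The subalgebra $\Ext^*(A_\sigma, A_\sigma)$ contains all classes of degree one, hence the exterior algebra which they generate. The two are equal, by comparison of Poincar\'e series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fibers}]
The Hitchin bases for $G$ and $G^\vee$ coincide. For any $b$, the Hitchin section \cite{Hitchin-section} gives a stable $G^\vee$-Higgs bundle $\xi_b$ of degree zero over $b$.

Suppose the spectral curve $\Sigma$ of $b$ is smooth. Then $L_b$ is a torsor for $\mathrm{Jac}(\Sigma)$ if $G = GL_n$, and for $\mathrm{Jac}(\Sigma)/\mathrm{Jac}(C)$ if $G = PGL_n$. The degree zero Hitchin fiber for $G^\vee$ is a torsor for the dual abelian variety \cite{BNR}, that is, for the group of unitary rank one local systems on $L_b$. Let $\xi_{b, \ell}$ be the translate of $\xi_b$ by $\ell$.

Nonabelian Hodge theory \cite{Simpson} gives a bijection $\xi \mapsto \sigma(\xi)$ from stable $G^\vee$-Higgs bundles of degree zero to irreducible local systems. Put $F_b = M_{\sigma(\xi_b)}$ and $F_{b, \ell} = M_{\sigma(\xi_{b, \ell})}$. All assertions now follow from Proposition \ref{prop: points} and (L2), except for the identification with $\mathrm{H}^*(L_b, \C)$.

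By \cite[Lemma 2.2]{Simpson}, $\mathrm{H}^1(C, \mathrm{ad}\, \sigma(\xi))$ is canonically the tangent space $T_\xi$ to the moduli of $G^\vee$-Higgs bundles. For $GL_n$ and smooth $\Sigma$, the Hitchin map gives an exact sequence
$$0 \to \mathrm{H}^1(\Sigma, \cO_\Sigma) \to T_\xi \to \mathrm{H}^0(\Sigma, \omega_\Sigma) \to 0,$$
which the hyperk\"ahler metric splits. The Hodge decomposition then identifies $T_\xi$ with $\mathrm{H}^1(\Sigma, \C) = \mathrm{H}^1(L_b, \C)$. For $PGL_n$, replace each cohomology group of $\Sigma$ by the kernel of the trace to $C$. Since $L_b$ is a torus, taking exterior algebras finishes the proof.
\end{proof}

\begin{remark}
For $PGL_n$, one may apply Proposition \ref{prop: points} to opers instead. The resulting microsheaves are the restrictions of the sheaves which Beilinson and Drinfeld obtained by quantizing the Hitchin fibers \cite{BD}.
\end{remark}

There is a converse, in the manner of Schur's lemma.

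\begin{corollary} \label{cor: schur}
Let $M \in \mu sh_\cN(W)$ satisfy $\Ext^{<0}(M, M) = 0$ and $\Ext^0(M, M) = \C$. Then $R$ acts on $\pi^* \kappa_! M$ by evaluation at a unique semisimple local system $\sigma$. If $\sigma$ is irreducible, then $M$ is a shift of $M_\sigma$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm: extension}, the sheaf $Q = \pi^* \kappa_! M$ satisfies the same two conditions. So $R$ acts on it through a homomorphism to $\C$, which is a point $\sigma$ of the character variety. If $\sigma$ is irreducible, then $Q \in \cC_r$ for a suitable $r$. The connective cover of the endomorphism algebra of $Q$ is the residue field of $\sigma \in U_r$, so $Q$ is a module over this field. That is, $Q$ is pushed forward from the fiber $BZ(G^\vee)$, and so it is a sum of shifts of $\Aut_\sigma$. As $\Ext^0(Q, Q) = \C$, there is only one summand. Now pull back along the section of $\pi$, and apply $\kappa^*$.
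\end{proof}

This applies to the microsheaves of \cite{Shende}, after extending scalars along any abstract embedding of the Novikov field in $\C$. Indeed, they lie in the Fukaya category, hence are compact, so their endomorphisms commute with extension of scalars.

\section{Discussion}

Several questions remain open.

The first is whether the Floer-theoretic microsheaf of a smooth fiber has irreducible parameter. By Corollary \ref{cor: schur}, this would be enough to make it the restriction of a Hecke eigensheaf. We do not expect it to follow from the endomorphism algebra alone, since a nonsplit extension of two distinct irreducible local systems also has only scalar automorphisms. A proof should use the irreducibility of the spectral curve, and the quantizations over the Novikov ring in \cite{KPS} retain the geometry needed to see this.

The second is to describe $\cK$ on the Galois side. Theorem \ref{thm: extension} and (L1) realize $\mu sh_\cN(\Higgs)$ as a semiorthogonal summand of $\mathrm{IndCoh}_{\mathrm{Nilp}}(\Loc)$, and Lemma \ref{lem: kernel} shows that $\cK$ is supported on reducible local systems. We have not identified the summand over that locus. It is natural to guess that it is a twisted noncommutative resolution of the character variety.

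The third concerns strictly semistable Higgs bundles. Theorem \ref{thm: chart} is not specific to $GL_n$ and $PGL_n$, and it allows finite stabilizers. However, when strictly semistable Higgs bundles exist, the stable part of the nilpotent cone is not compact, and the action on the semistable locus is not proper. A different argument would then be needed in place of Lemma \ref{lem: unchanged}.

\end{document}
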